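\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,algorithm,algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}

\title{Polylogarithmic Time, Capacity-Achieving Fingerprinting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em fingerprinting code} gives each of $N$ users a secret $m$-bit
codeword.  If at most $c$ users splice their codewords into a new word, a
{\em tracing algorithm} must name one of them, except with probability
$\epsilon$.  One wants both the length $m$ and the tracing time to be small.

The best length is known.  Its order is $c^2\log(N/\epsilon)$, and its
leading term for large $N$ is $(\ln N)/C_c$, where $C_c$ is the
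fingerprinting capacity.  But the known codes of optimal order spend time
$\Omega(N)$, in tracing or in preprocessing, and the known codes that reach
capacity for a given $c$ examine about $N^c$ coalitions.  Both costs are
exponential in the length.  We give codes that reach capacity and can be
traced in time polynomial in the length.  For every $\eta>0$ and all
$c,N,\epsilon$, the length is
\[(1+\eta)\frac{\ln N}{C_c}+O_\eta\!\left(c^2\ln\frac c\epsilon\right),\]
which is $O_\eta(c^2\log(N/\epsilon))$.  Key generation, encoding, and
tracing take worst-case time polynomial in $c$ and $\log(N/\epsilon)$.  The
construction adapts the hash-and-split search that Porat and Strauss
introduced for sparse recovery.
\end{abstract}

\section{Introduction}

\subsection{Description of Problem}

A distributor hides a different $m$-bit codeword in each of $N$ copies of a
document.  Several users, the {\em pirates}, compare their copies and alter
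the places where the copies differ.  They cannot find the places where all
their copies agree.  The word $y\in\{0,1\}^m$ in their forged copy therefore
obeys the {\em marking condition}: each $y_i$ is the $i$'th bit of some
pirate's codeword.  Given $y$ and a secret key, the distributor must identify
a pirate.  This is the problem of Boneh and Shaw~\cite{BS98}.  The pirates
know the scheme and have unlimited computing power, but there are at most $c$
of them.

We ask whether the shortest codes can be traced in time polynomial in their
length.  For error-correcting codes over memoryless channels, the
corresponding question was answered by Forney~\cite{For66}.  For
fingerprinting, it matters whenever the users cannot be enumerated, for
example when a user's identity is an arbitrary string.

\subsection{Advantages over Previous Work}

\paragraph{Short codes have been slow to trace.}
Tardos~\cite{Tar08} gave codes of length $O(c^2\log(N/\epsilon))$, and a
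matching lower bound for the usual range of parameters.  His tracer computes
a score for each of the $N$ users.  Later work improved the
constant~\cite{LdW14,OSD15,Laa14} and kept this search.  Nearest-neighbor data
structures reduce the tracing time to a smaller power of $N$, after all $N$
codewords have been generated and stored~\cite{Laa19}.

\paragraph{Codes at capacity have been slower still.}
Amiri and Tardos~\cite{AT09} and Moulin~\cite{Mou08} showed that every rate
$(\ln N)/m$ below a number $C_c$ is achievable, and Moulin showed that $C_c$
is the capacity.  Their tracers search over sets of up to $c$ users, a
drawback that Amiri and Tardos point out.

\paragraph{Fast tracing has cost length.}
Tracing in time polylogarithmic in $N$ is possible with an algebraic
list-decodable code~\cite{SSW03}, concatenated with a small binary
code~\cite{BBK03}.  This loses a factor of order at least $c$ even when the
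inner code is optimal.  The inner tracer promises one pirate's symbol per
block, and that pirate may change from block to block.  The outer code must
then identify a user from a $1/c$ fraction of its symbols, so its rate is
$O(1/c)$.

Table~\ref{table:previous} summarizes these results.  To our knowledge, no
earlier code combines polylogarithmic tracing time with either length
$O(c^2\log(N/\epsilon))$ or rate close to $C_c$.  Our code has all three
properties.

\begin{table}
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Length & Tracing time & Coalition size\\
\hline
\cite{BS98} & $O(c^4\log N)$ & $N$ & any\\
\cite{Tar08} & $O(c^2\log N)$ & $N$ & any\\
\cite{LdW14} & $(\pi^2/2+o(1))c^2\ln N$ & $N$ & $c\to\infty$\\
\cite{OSD15,Laa14} & $(2+o(1))c^2\ln N$ & $N$ & $c\to\infty$\\
\cite{Laa19} & $O(c^2\log N)$ & $N^{\rho}$, $\rho<1$; space $\Omega(N)$ & fixed\\
\cite{AT09,Mou08} & $(1+\eta)(\ln N)/C_c$ & $N^c$ & fixed\\
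Concatenation, as in \cite{BBK03} & $\Omega(c^3\log N)$ & $\operatorname{poly}(m)$ & fixed\\
\hline\hline
This paper & $(1+\eta)(\ln N)/C_c$ & $\operatorname{poly}(m)$ & any\\
\hline
\end{tabular}
\caption{\footnotesize Binary fingerprinting codes, for constant $\epsilon$
and large $N$.  Factors polynomial in $m$ are dropped from times that are
powers of $N$.  As $c$ grows, $1/C_c\sim 2c^2$.}
\label{table:previous}
\end{table}

\subsection{Overview of Results and Techniques}

We start from an idea of Porat and Strauss~\cite{PS12}.  To avoid searching
$N$ positions for the heavy hitters of a signal, they hash the positions into
a small set of buckets, search that set exhaustively, and then split only the
buckets that survive.  Each search is a {\em Weak system}, which may fail on a
small fraction of its targets.  Its cost in measurements is logarithmic in the
size of its domain, so the costs add up to the optimal order.

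We also replace one large search by many small ones.  A codeword consists of
short blocks.  In each block, a user has a hashed {\em name} and a
{\em payload}, which is a piece of its encoded identity.  The tracer searches
the names, and splits the surviving names to find their payloads.  There are
three difficulties.

First, a heavy hitter is heavy in every search, but the pirates decide how
much each of them contributes to each block.  We shuffle the positions of all
the blocks together by a secret permutation, a device that goes back
to~\cite{BS98}.  Where hashing gives the pirates distinct names, everything
they see is independent of the permutation.  Each block is then a random
sample of one and the same attack.  We deduce that a {\em single} pirate is
exposed in almost {\em every} block.  This removes the factor $c$ lost in
concatenation.

Second, the small searches must run at capacity.  For bounded $c$ we use
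Moulin's decoder~\cite{Mou08}.  It may return different sets of pirates in
different blocks, and we show by supermodularity that almost all these sets
share a member.  For large $c$ that decoder is too slow, and we score one
candidate at a time with the score of~\cite{OSD15,Laa14}.  We add two atoms to
the usual bias distribution, and prove that the resulting test has rate nearly
$1/(2c^2)$ against every attack.

Third, the payloads that belong to one pirate must be collected.  We link the
names along an expander, as Gilbert, Li, Porat, and Strauss~\cite{GLPS17} and
Larsen, Nelson, Nguyen, and Thorup~\cite{LNNT16} do for heavy hitters.  The
links form a unique game on the expander, which can be solved approximately in
polynomial time~\cite{AKK08}.  The outcome is the following.

\begin{thm}
\label{thm:main}
Fix $\eta>0$.  For all $N\ge c\ge2$ and $0<\epsilon<1$, there is a binary
fingerprinting code for $N$ users and at most $c$ pirates, with error
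$\epsilon$ and length
\[m\le(1+\eta)\frac{\ln N}{C_c}+O_\eta\!\left(c^2\ln\frac c\epsilon\right).\]
Moreover, $m=O_\eta(c^2\ln(N/\epsilon))$.  Generating the key, computing a
user's codeword, and tracing each take worst-case time
$O_\eta(1)\cdot(c\ln(N/\epsilon))^{O(1)}$, with an absolute exponent.
\end{thm}

Note: No computational assumption is used.  The constants that depend on
$\eta$ are very large, and we make no claim of practicality.

\subsection{Organization of this paper}

Section~\ref{sec:defs} fixes the model and states the results that we quote.
Section~\ref{sec:weak} defines Weak systems and builds one for each fixed $c$.
Section~\ref{sec:fast} builds one whose time is polynomial in $c$.
Section~\ref{sec:toplevel} assembles the code and proves
Theorem~\ref{thm:main}.  Section~\ref{sec:open} lists remaining questions.

\section{Preliminaries and Definitions}
\label{sec:defs}

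\paragraph{Fingerprinting codes.}
A code consists of a distribution on keys, a map from a key and a user in
$[N]$ to a codeword in $\{0,1\}^m$, and a tracer.  A {\em strategy} for a
coalition $S\subseteq[N]$ is any randomized map from the codewords of $S$ to a
word $y$ obeying the marking condition.  The code has {\em error} $\epsilon$
against $c$ pirates if, for every fixed $S$ with $1\le|S|\le c$ and every
strategy, the tracer, given the key and $y$, outputs a member of $S$ with
probability at least $1-\epsilon$.  Our algorithms may draw uniform integers
from any range.

\paragraph{Capacity.}
Information is measured in nats.  Given a distribution $\mu$ on $(0,1)$, draw
a {\em bias} $P\sim\mu$, and then draw $X\in\{0,1\}^c$ with independent entries
of mean $P$.  A {\em channel} is a function $\theta:\{0,1\}^c\to[0,1]$ with
$\theta(0^c)=0$ and $\theta(1^c)=1$.  It produces a bit $Y$ with
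$\Pr(Y=1\mid X,P)=\theta(X)$.  Put
\[C_c=\sup_\mu\,\min_\theta\,\frac1c\,I(X;Y\mid P),\]
where $\mu$ ranges over finitely supported distributions.  By convexity, the
minimum is unchanged if $\theta$ is required to be symmetric, as
in~\cite{HM12}.  Taking $P=1/2$ shows that $C_c>0$, since the set of channels
is compact and no channel is constant.  Our proofs use only this formula, and
not the converse theorem of~\cite{Mou08}.

\paragraph{Quoted results.}
We rely on four known statements.

\begin{lemma}[Hoeffding~\cite{Hoe63}]
\label{lem:hoeffding}
Let $Z$ be the average of $M$ variables in $[0,1]$ that are either independent
or sampled without replacement from a fixed list.  Each of the events
$Z\ge\E Z+\sigma$ and $Z\le\E Z-\sigma$ has probability at most
$e^{-2\sigma^2M}$.
\end{lemma}

\begin{lemma}[Concatenated codes~\cite{For66}]
\label{lem:ecc}
For each $\gamma>0$ there is $\zeta>0$ such that, for all large $M$, some
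binary code of length $M$ with at least $(1-\gamma)M$ message bits can be
constructed, encoded, and decoded from any $\zeta M$ errors in time
$M^{O(1)}$.
\end{lemma}

\begin{lemma}[Expanders~\cite{LPS88}]
\label{lem:expander}
For arbitrarily large $d$, there is an infinite family of simple $d$-regular
graphs with second eigenvalue at most $d/2$, constructible in polynomial time,
in which the ratio of consecutive sizes tends to $1$.
\end{lemma}

The statement about sizes follows from the prime number theorem for arithmetic
progressions.  In such a graph on $V$ vertices, at least $(d/2)x(1-x)V$ edges
leave any set of $xV$ vertices.

A {\em unique game} on a graph specifies a permutation $\pi_e$ of a label set
$[B]$ for each oriented edge $e=(v,v')$.  A labeling $\Lambda$ of the vertices
{\em satisfies} $e$ if $\pi_e(\Lambda(v))=\Lambda(v')$.

\begin{lemma}[Unique games on expanders~\cite{AKK08}]
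\label{lem:ug}
Consider a unique game on a $d$-regular graph with second eigenvalue at most
$d/2$, and let $0<\beta\le1/4$.  If some labeling satisfies all but a $\beta$
fraction of the edges, then a labeling that satisfies all but an
$O(\beta\log(1/\beta))$ fraction can be found in time polynomial in the size
of the game.  The implied constant is absolute.
\end{lemma}

\paragraph{Parameter summary.}
A codeword has $L$ blocks of $r$ bits, so $m=rL$.  In each block there are $D$
possible names and $w$ bits of payload.  The constant $\gamma$ controls the
loss in rate, and $\delta$ controls the fraction of blocks that go wrong.
Both are rationals in $(0,1/100]$.

\section{Main Result}

\subsection{Weak System}
\label{sec:weak}

A {\em symbol} is a pair consisting of a name in $[D]$ and a payload in
$\{0,1\}^w$.  A {\em block code} is a random map from symbols to $\{0,1\}^r$,
together with a listing algorithm.  That algorithm receives the random choices
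behind the map and an $r$-bit string, and returns a list of symbols with
distinct names.

The {\em $L$-fold shuffle} of a block code encodes a sequence of $L$ symbols.
It applies $L$ independent copies of the map, concatenates the results, and
applies a secret uniform permutation to the $rL$ positions.  Given a forgery
$y$, we undo the permutation and compute one list for each block.

\begin{definition}
\label{def:weak}
A block code is a {\em $(c,\delta)$-Weak system} with failure probability
$f(L)$ if the following holds for its $L$-fold shuffle.  Let between $1$ and
$c$ pirates hold fixed sequences of symbols, with distinct names in each
block.  For every strategy, with probability at least $1-f(L)$:
\begin{itemize}
\item[(W1)] At most $\delta L$ lists contain a name that no pirate has in that
  block.
\item[(W2)] For each pirate, at most $\delta L$ lists contain its name with a
  wrong payload.
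\item[(W3)] For some pirate, at most $\delta L$ lists omit its name.
\end{itemize}
\end{definition}

Both of our block codes are {\em bias-based}, in the following sense.  The $r$
columns are divided into {\em segments}, and each segment carries a binary
matrix.  Each column has an independent bias drawn from $\mu$.  Given the
biases, all entries are independent, with mean equal to the bias of their
column.  A symbol is encoded by one prescribed row from each segment, and
symbols with different names use different rows.

In the analysis, we pad the coalition to exactly $c$ members with
{\em dummies}.  These hold fixed symbols with distinct unused names, which is
possible when $D\ge c$.  The pirates do not see the dummies' codewords, and
the word ``pirate'' never includes a dummy.  At position $i$ after shuffling,
let $p_i$ be the bias and let $X_i\in\{0,1\}^c$ be the bits of the padded
coalition.  The bit $y_i$ always occurs in $X_i$.

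\begin{lemma}[Shuffle]
\label{lem:shuffle}
For a bias-based block code, in the setting of Definition~\ref{def:weak}:
\begin{itemize}
\item[(a)] The pairs $(p_i,X_i)$ are independent copies of $(P,X)$.  Given all
  the $X_i$ and $y_i$, the $p_i$ are independent, and $p_i$ has the law of $P$
  given $X=X_i$.
\item[(b)] Given all the triples $(p_i,X_i,y_i)$, the positions occupied by
  any fixed collection of segments form a uniformly random set of their size.
\item[(c)] Given the biases, the permutation, the pirates' rows, and $y$, the
  entries of all other rows are independent, with means equal to their biases.
\end{itemize}
\end{lemma}

\begin{proof}
The $c$ members use distinct rows in every segment.  So, for each value of the
permutation, the pairs $(p_i,X_i)$ are independent copies of $(P,X)$.  In
particular, the sequence of pairs is independent of the permutation.  The word
$y$ is a function of the pirates' codewords and of independent coins, so
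conditioning on it adds no information in any of the three statements.
\end{proof}

\begin{lemma}[Weak]
\label{lem:weak}
Fix $D\ge c\ge2$, $\gamma$, and $\delta$.  There are constants $w$ and $r$
with $w\ln2\ge(1-\gamma)C_c\,r$, and a $(c,\delta)$-Weak system with these
parameters whose failure probability is at most $D^{-L}$.
\end{lemma}

\begin{proof}
Choose $(1-\gamma)C_c<R<R'<R''<C_c$ and a finitely supported $\mu$ with
$\min_\theta I(X;Y\mid P)\ge cR''$.  By continuity, its atoms and weights may
be taken rational.  Put $\kappa=2^{c+1}|\operatorname{supp}\mu|$ and
$w=\lceil(1-\gamma)C_c\,r/\ln2\rceil$.  For large $r$, the number $D2^w$ of
symbols is at most $e^{rR}$.  Use a single segment, with one row for each
symbol.

For a set $A$ of rows, let $x_{A,i}$ be their bits in column $i$.  Let
$\widehat P$ be the empirical distribution of $(p_i,x_{A,i},y_i)$ over the
block, and put
\[\widehat I(A)=\frac1r\sum_i
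  \ln\frac{\widehat P(x_{A,i}\mid p_i,y_i)}{\Pr(x_{A,i}\mid p_i)},\]
where the denominator is the probability under independent bits of mean $p_i$.
Following~\cite{Mou08}, the list is a set $A$ that maximizes
$\widehat I(A)-|A|R'$ among the sets of at most $c$ rows with distinct names.
This rule is a fixed finite function.  We show the following, the first two
with high probability.
\begin{enumerate}
\item At most $\delta L/2$ lists contain a row that no pirate holds.
\item There is one channel $\theta$ whose statistics are approximately those
  of all but $\delta L/2$ blocks.
\item Some pirate belongs to the list of every remaining block.
\end{enumerate}
Item 1 gives (W1) and (W2), and Item 3 gives (W3).

\paragraph{Item 1.}
Condition as in Lemma~\ref{lem:shuffle}(c).  Let $A=A_1\cup A_2$, where $A_1$
consists of pirates' rows and $A_2\ne\emptyset$ consists of other rows.  Then
\[e^{r(\widehat I(A)-\widehat I(A_1))}
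 =\prod_i\frac{\widehat P(x_{A_2,i}\mid x_{A_1,i},p_i,y_i)}
              {\Pr(x_{A_2,i}\mid p_i)}.\]
With any fixed conditional distribution in the numerator, the product has
expectation at most $1$.  There are at most $(r+1)^\kappa$ possibilities for
$\widehat P$, so the displayed quantity has expectation at most
$(r+1)^\kappa$.  If $A$ is the list, the quantity is at least $e^{r|A_2|R'}$.
Markov's inequality and a union bound over $A_1$ and $A_2$ show that the list
contains a non-pirate row with probability at most
\[\beta=c\,2^c(r+1)^\kappa e^{-r(R'-R)},\]
which tends to $0$ as $r$ grows.  The blocks are conditionally independent, so
Item 1 fails with probability at most $2^L\beta^{\delta L/2}$.

\paragraph{Item 2.}
Among the positions with $X_i=x$, let $\theta(x)$ be the fraction that have
$y_i=1$.  If there are no such positions, let $\theta(x)=x_1$.  The marking
condition makes $\theta$ a channel.  Let $P_\theta$ be the resulting law of
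$(P,X,Y)$, which has $\kappa$ cells.  Fix $\sigma>0$.

By Lemma~\ref{lem:hoeffding}, the frequency of each $x$ among all $rL$
positions is likely to be within $\sigma$ of $\Pr(X=x)$.  By
Lemmas~\ref{lem:shuffle}(a) and~\ref{lem:hoeffding}, the frequency of each
$(p,x,y)$ is likely to be within $\sigma$ of $\Pr(P=p\mid X=x)$ times the
frequency of $(x,y)$.  Hence the overall empirical distribution is within
$2\sigma$ of $P_\theta$ in every cell, except with probability
$4\kappa e^{-2\sigma^2rL}$.

Call a block {\em typical} if its empirical distribution is within $\sigma$ of
the overall one in every cell.  If more than $\delta L/2$ blocks are not
typical, then $\lceil\delta L/(4\kappa)\rceil$ of them deviate in the same
cell and the same direction, and so does their union.  By
Lemmas~\ref{lem:shuffle}(b) and~\ref{lem:hoeffding}, this has probability at
most $2\kappa\,2^Le^{-\sigma^2r\delta L/(2\kappa)}$.

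\paragraph{Item 3.}
For $A\subseteq[c]$, define, under $P_\theta$,
\[F(A)=I(X_A;Y\mid P)-|A|R'=|A|\bigl(H(X_1\mid P)-R'\bigr)-H(X_A\mid P,Y),\]
where subscripts now select coordinates of $X$.  Entropy is submodular, so $F$
is supermodular.  Also $F(\emptyset)=0$, and the maximum $F^*$ of $F$ is at
least $F([c])\ge c(R''-R')$.

Put $\iota=(R''-R')/4$.  The quantity $\widehat I(A)$ is a continuous function
of the empirical distribution, on a compact simplex, and its value at
$P_\theta$ is $I(X_A;Y\mid P)$.  We can therefore fix $\sigma$, independently
of $r$ and $\theta$, so that the two differ by at most $\iota$ for every
$A\subseteq[c]$ in every typical block.

Consider the typical blocks whose lists contain only pirates' rows.  Each such
list $A$ has $F(A)\ge F^*-2\iota$.  If these lists had no common member, some
at most $c$ of them would have empty intersection.  Supermodularity gives
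$F(A\cap A')\ge F(A)+F(A')-F^*$ for all $A,A'$.  By induction, we would get
\[0=F(\emptyset)\ge F^*-2c\iota>0.\]
So the lists have a common member, and it is a pirate.

Finally, for large $r$ the three failure probabilities sum to at most $D^{-L}$
for every $L\ge1$.
\end{proof}

\subsection{Polynomial Time}
\label{sec:fast}

The listing algorithm above takes time at least exponential in $c$.  We now
give a fast Weak system for large $c$.  Its rate will be nearly $1/(2c^2)$, so
we first check that this is enough.  The asymptotics of $C_c$ are studied
in~\cite{AT09,HM12}.  We prove the direction that we need, with no regularity
assumption on $\mu$.

\begin{lemma}[Capacity]
\label{lem:capacity}
As $c\to\infty$, $C_c\le(1+o(1))/(2c^2)$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$.  Choose a smooth map $\Psi$ from $[0,\pi/2]$ onto itself with
$0<\Psi'\le1+\gamma$, with $\Psi(\pi/2-\phi)=\pi/2-\Psi(\phi)$, and with
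$\sin\Psi(\phi)=\frac12\sin\phi$ near $0$.  Define $g$ by
$g(\sin^2\phi)=\sin^2\Psi(\phi)$.  Then $g(p)=p/4$ on some interval $[0,p_1]$
with $0<p_1<1/2$, and
\[\frac{g'(p)^2\,p(1-p)}{g(p)(1-g(p))}=\Psi'(\phi)^2\le(1+\gamma)^2.\]
Use the channel $\theta(X)=g(\overline X)$, where $\overline X$ is the mean of
the entries of $X$.  Writing $\KL$ for the binary relative entropy, we have
$I(X;Y\mid P=p)\le\E\,\KL(g(\overline X)\,\|\,g(p))$.

For $p\le p_1/6$, use $\KL(a\|b)\le(a-b)^2/(b(1-b))$ and the Chernoff bound
$\Pr(\overline X\ge p_1)\le(ep/p_1)^{p_1c}$.  The information is at most
\[\frac5p\left(\frac p{16c}+\Bigl(\frac{ep}{p_1}\Bigr)^{p_1c}\right)
  \le\frac1{2c}\]
for large $c$, uniformly in $p$.  The case $p\ge1-p_1/6$ is symmetric.  For
$p$ in between, $\KL(g(a)\|g(p))$ is bounded, and it is smooth near $a=p$.
Taylor expansion and $\E|\overline X-p|^3=O(c^{-3/2})$ give the uniform bound
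$(1+\gamma)^2/(2c)+O_\gamma(c^{-3/2})$.  Average over $\mu$ and divide by $c$.
\end{proof}

\paragraph{The score.}
For the rest of this subsection, $c$ is large in terms of $\gamma$.  Put
\[R_j=\frac{1-j\gamma}{2c^2},\qquad
  \lambda=\frac1{(1+\gamma)^2(c+1)},\qquad
  z(x,y,p)=\lambda\,\frac{(x-p)(y-p)}{p(1-p)}.\]
Thus $z(1,1,p)=\lambda(1-p)/p$ and $z(0,0,p)=\lambda p/(1-p)$, while
$z=-\lambda$ when $x\ne y$.  A row is scored by the product of $1+z$ over its
columns.  If $x$ is a random bit of mean $p$, then $\E[1+z(x,y,p)]=1$ for each
fixed $y$.  So rows that the pirates do not hold rarely score well.

To bound the lower tail of a pirate's score, put $t=\gamma/4$ and
\[\Phi(z)=\exp\bigl((1+z)^{-t}-1\bigr),\qquad G(z)=\frac{1-\Phi(z)}t.\]
The function $G$ is increasing, with $G(0)=0$, $G'(0)=1$, and
$G(\infty)=(1-1/e)/t>3$.  The second derivative
\[\Phi''(z)=t\bigl[(1+t)(1+z)^{-t-2}+t(1+z)^{-2t-2}\bigr]\Phi(z)\]
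is decreasing and equals $t(1+\gamma/2)$ at $0$.  So, for large $c$,
\begin{equation}
\label{eq:G}
G(z)\ge z-\tfrac{1+\gamma}2\,z^2\quad\text{for all }z\ge-1/c,
\qquad\text{and hence}\qquad G(-\lambda)\ge-2/c.
\end{equation}

\begin{lemma}[Bias]
\label{lem:bias}
For large $c$, one can compute in time $c^{O(1)}$ a distribution $\mu$ on
$(0,1)$, with rational atoms and weights, that has the following property.
For every function $y:\{0,1\}^c\to\{0,1\}$ such that $y(x)$ always occurs in
$x$, the variable $T=\sum_{u=1}^cG\bigl(z(X_u,y(X),P)\bigr)$ satisfies
$\E T\ge cR_5$.
\end{lemma}

\begin{proof}
We analyze two distributions, mix them, and round the mixture.  Let $a(x)\ge1$
be the number of entries of $x$ equal to $y(x)$.  Put
$a_0=\lceil3/\gamma\rceil$, and call $x$ {\em light} if $a(x)<a_0$.

\paragraph{The arcsine distribution.}
Let $P$ have the law $\operatorname{Beta}(\frac12,\frac12)$.  Fix an $x$ that
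is not light, and put $a=a(x)$ and $b=c-a$.  By symmetry, suppose $y(x)=1$.
Given $X=x$, the law of $P$ is $\operatorname{Beta}(a+\frac12,b+\frac12)$.  So
$v=(1-P)/P$ has conditional moments
\[\E v=\frac{b+\frac12}{a-\frac12},\qquad
  \E v^2=\frac{(b+\frac12)(b+\frac32)}{(a-\frac12)(a-\frac32)}
  \le\frac{(b+1)^2}{a(a-2)}\le(1+\gamma)\frac{(b+1)^2}{a^2}.\]
It follows that $a\E v-b=c/(2a-1)\ge c/(2a)$ and that
$a\E v^2+b\le(1+\gamma)(b+1)(c+1)/a$.  Since $T=aG(\lambda v)+bG(-\lambda)$,
inequality~(\ref{eq:G}) gives
\[\E[T\mid X=x]\ge\frac{\lambda c}{2a}
   -\frac{(1+\gamma)^2\lambda^2(b+1)(c+1)}{2a}
  =\frac{\lambda(a-1)}{2a}\ge\tau,\qquad\text{where }
  \tau=\frac{(1-\gamma)\lambda}2.\]
For light $x$ we use only $T\ge-2\ge\tau-3$.  Thus
\begin{equation}
\label{eq:arc}
\E_{\rm arc}T\ge\tau-3\Pr\nolimits_{\rm arc}(X\text{ is light}).
\end{equation}

\paragraph{Two atoms.}
Fix $\alpha=\alpha(\gamma)\in(0,1/2]$ with $G(1/(2\alpha))\ge3$.  Let $P$ be
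$\alpha/c$ or $1-\alpha/c$, with equal probability.  Call the less likely bit
value {\em rare}.  If $y(X)$ is rare, then at least one term of $T$ has
$z\ge1/(2\alpha)$, so $T\ge3-2=1$.  Otherwise, $T$ is at least $-2/c$ times
the number of rare entries of $X$.  That number has expectation $\alpha$, so
\begin{equation}
\label{eq:atoms}
\E_{\rm atoms}T\ge\Pr\nolimits_{\rm atoms}(y(X)\text{ is rare})-1/c.
\end{equation}

\paragraph{The mixture.}
For a light $x$ with $a=a(x)$, we have
\begin{align*}
\Pr\nolimits_{\rm arc}(X=x)
 &=\frac{\Gamma(a+\frac12)\,\Gamma(c-a+\frac12)}{\pi\,c!}
  =O_\gamma(c^{-a-1/2}),\\
\Pr\nolimits_{\rm atoms}(X=x\text{ and }y(x)\text{ is rare})
 &=\tfrac12(\alpha/c)^a(1-\alpha/c)^{c-a}=\Omega_\gamma(c^{-a}).
\end{align*}
Give the two atoms total weight $\omega=c^{-1/4}$ and give the arcsine
distribution weight $1-\omega$.  For large $c$, the positive term
of~(\ref{eq:atoms}) then pays for the negative term of~(\ref{eq:arc}).
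Therefore
\[\E T\ge(1-\omega)\tau-\omega/c\ge\frac{1-4\gamma}{2c}=cR_4.\]

\paragraph{Rounding.}
Uniformly in the function $y$, the map $p\mapsto\E[T\mid P=p]$ is at most
$c/t$ in absolute value, and is $c^{O(1)}$-Lipschitz on
$[c^{-10},1-c^{-10}]$.  The mixture has mass $O(c^{-5})$ outside this interval.
Moving the mixture to a grid in the interval, and rounding the weights, with
$O(\log c)$ bits of precision, therefore changes $\E T$ by $o(1/c)$.  This is
less than $c(R_4-R_5)$.
\end{proof}

\paragraph{Splitting.}
To keep the rate high, a payload must be much longer than a name.  Searching
all symbols would then take time $D^{\Theta(1/\gamma)}$.  Instead, in the
manner of the filtration of~\cite{PS12}, we search the names and split only
the survivors.

Let $D\ge c$ be a power of two.  Put $\ell=\lceil1/\gamma\rceil$ and
$k=\lceil(\ln D)/R_8\rceil$, and note that $k\ge2c^2\ln D$.  A payload consists
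of $\ell$ digits $s_1,\ldots,s_\ell\in[D]$.  A block has segments
$0,\ldots,\ell$, each of $k$ columns, with biases drawn from the distribution
of Lemma~\ref{lem:bias}.  Segment $0$ has a row for each name $\nu$.  Every
other segment has a row for each pair $(\nu,s)\in[D]^2$.  The symbol
$(\nu,s_1,\ldots,s_\ell)$ uses row $\nu$ in segment $0$ and row $(\nu,s_q)$ in
segment $q$.

Fix a rational $\Theta$ between $e^{kR_7}/2$ and $e^{kR_7}$.  A row $x$
{\em passes} if $\prod_i(1+z(x_i,y_i,p_i))\ge\Theta$, where the product is
over its segment.  Algorithm~\ref{algo:fast} computes the list.

\begin{algorithm}
\caption{Listing in the Fast Weak system.}
\label{algo:fast}
\begin{algorithmic}
\STATE{Input: the biases, matrices, and forged bits of one block}
\FOR{each name $\nu$ whose row passes in segment $0$}
  \FOR{$q=1$ to $\ell$}
    \STATE{Let $s_q$ be the least digit $s$ such that row $(\nu,s)$ passes in
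      segment $q$, if there is one}
  \ENDFOR
  \STATE{If every $s_q$ is defined, add $(\nu,s_1,\ldots,s_\ell)$ to the list}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Fast Weak]
\label{lem:fast}
For all $\gamma$ and $\delta$ there are $c_0$ and $L_0$ such that, for
$c\ge c_0$, this block code is a $(c,\delta)$-Weak system with failure
probability at most $D^{-t\gamma\delta L/2}$ for $L\ge L_0$.  It has
$r=O_\gamma(c^2\ln D)$ and $w\ln2\ge R_{10}\,r$.  Sampling the code, encoding,
and listing take time $O_\gamma(1)\cdot D^{O(1)}$.
\end{lemma}

\begin{proof}
We have $r=(\ell+1)k$ and
$w\ln2=\ell\ln D\ge(1-\gamma)^2R_8\,r\ge R_{10}\,r$.  Each matrix has at most
$D^2$ rows and all the arithmetic is rational, which gives the time bound.
For correctness, we show that each of the following holds with high
probability.
\begin{enumerate}
\item Properties (W1) and (W2) hold.
\item Some member of the padded coalition scores well on the whole word.
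\item The rows of that member pass in all but $\delta L$ segments.
\end{enumerate}

\paragraph{Item 1.}
Condition as in Lemma~\ref{lem:shuffle}(c).  By Markov's inequality, a row
that no pirate holds passes with probability at most $1/\Theta$.  So any
$D$ such rows include a passing one with probability at most
\[D/\Theta\le2e^{-k(R_7-R_8)}\le2D^{-\gamma}.\]
A block counts against (W1) only if a non-pirate name passes in segment $0$.
It counts against (W2), for a pirate with name $\nu$, only if some row
$(\nu,s)$ with a wrong digit passes.  No pirate holds such a row, since the
names are distinct.  The blocks are conditionally independent, so Item 1 fails
with probability at most $(c+1)2^L(2\ell D^{-\gamma})^{\delta L}$.

\paragraph{Item 2.}
For a member $u$ and a position $i$, put
$\xi_{u,i}=(1+z(X_{i,u},y_i,p_i))^{-t}$, and let $\overline\xi_i$ be the
average over the $c$ members.  As in~\cite{Tar08}, we condition on the
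codewords and use the randomness that is left in the biases.  Define
\[\varphi(x,b)=\E\Bigl[\frac1c\sum_u\Phi\bigl(z(x_u,b,P)\bigr)\Bigm|X=x\Bigr].\]
Let $y^*(x)$ maximize $\varphi(x,b)$ over the bits $b$ that occur in $x$.  By
Lemma~\ref{lem:shuffle}(a) and the convexity of the exponential,
\[\E\Bigl[\prod_ie^{\overline\xi_i-1}\Bigm|(X_i,y_i)_i\Bigr]
  \le\prod_i\varphi(X_i,y_i)\le\prod_i\varphi(X_i,y^*(X_i)).\]
The factors on the right are independent.  By Lemma~\ref{lem:bias} applied to
$y^*$, each has expectation $1-(t/c)\E T\le e^{-tR_5}$.  Markov's inequality
now gives $\sum_i(\overline\xi_i-1)\le-tR_6\,rL$, except with probability
$e^{-t(R_5-R_6)rL}\le D^{-t\gamma L}$.  In that case some member $u^*$, which
we choose as a function of the triples $(p_i,X_i,y_i)$, satisfies
\begin{equation}
\label{eq:star}
\frac1{rL}\sum_i\xi_{u^*,i}\le1-tR_6\le e^{-tR_6}.
\end{equation}

\paragraph{Item 3.}
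Condition on triples that satisfy~(\ref{eq:star}), and fix
$J=\lfloor\delta L\rfloor+1$ of the $(\ell+1)L$ segments.  By
Lemma~\ref{lem:shuffle}(b), their positions form a uniformly random set $U$ of
size $kJ$.  Maclaurin's inequality for symmetric means gives
\[\E\prod_{i\in U}\xi_{u^*,i}
  \le\Bigl(\frac1{rL}\sum_i\xi_{u^*,i}\Bigr)^{kJ}\le e^{-tR_6kJ}.\]
If the row of $u^*$ fails in all $J$ segments, this product exceeds
$\Theta^{-tJ}\ge e^{-tR_7kJ}$.  That has probability at most
$e^{-t(R_6-R_7)kJ}\le D^{-t\gamma J}$.  So Item 3 fails with probability at
most $2^{(\ell+1)L}D^{-t\gamma\delta L}$.

\medskip
When all three items hold, the name of $u^*$ is listed in all but $\delta L$
blocks.  By (W1), $u^*$ is not a dummy, so (W3) holds.  Since
$D\ge c\ge c_0$, the three failure probabilities sum to at most
$D^{-t\gamma\delta L/2}$ once $c_0$ and $L_0$ are large.
\end{proof}

\subsection{Toplevel System}
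\label{sec:toplevel}

We now turn a Weak system into a fingerprinting code.

\paragraph{Constants.}
The following are chosen in order, and depend only on $\eta$.  Choose $\gamma$
so that
\[\frac{1+\gamma}{(1-\gamma)(1-11\gamma)}\le1+\eta,\]
and take $\zeta<1$ from Lemma~\ref{lem:ecc}.  Let $\delta'$ be the fraction of
unsatisfied edges that Lemma~\ref{lem:ug} allows when $\beta=4\delta$.  Choose
$\delta$ so small that $5\delta'+21\delta\le\zeta$.  Take a degree
$d\ge4/\delta$ from Lemma~\ref{lem:expander}.  Take $c_0$ from
Lemma~\ref{lem:fast}, and enlarge it, by Lemma~\ref{lem:capacity}, so that
$R_{10}\ge(1-11\gamma)C_c$ for all $c\ge c_0$.

Let $B$ be the least power of two that is at least $\max(c^3,2^{8/\delta})$.
A name is a pair in $[B]^2$, so $D=B^2$.  Use the Weak system of
Lemma~\ref{lem:fast} if $c\ge c_0$, and that of Lemma~\ref{lem:weak} for each
of the finitely many smaller $c$.  In both cases,
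\begin{equation}
\label{eq:weak}
w\ln2\ge(1-11\gamma)C_c\,r,\qquad w=\Omega_\eta(r/c^2),\qquad
r=O_\eta(c^2\ln B),\qquad f(L)\le B^{-\Omega_\eta(L)},
\end{equation}
the last for all $L$ above a constant.  Each block takes time
$O_\eta(1)\cdot c^{O(1)}$.

\begin{definition}
\label{def:toplevel}
The {\em Toplevel system} uses a graph from Lemma~\ref{lem:expander} with $V$
vertices and $L=dV/2$ oriented edges, where
$(1-\gamma)wL\ge\lceil\log_2N\rceil$.  There is one block for each edge.  The
key consists of the $L$-fold shuffle and, for each vertex $v$, an independent
uniformly random linear map
$h_v:\mathbb F_2^{\lceil\log_2N\rceil}\to\mathbb F_2^{\log_2B}$, whose range we
identify with $[B]$.

Encode a user $u$ by the length-$wL$ code of Lemma~\ref{lem:ecc}, and cut the
result into $w$-bit pieces $E_e(u)$.  On the edge $e=(v,v')$, the user has name
$(h_v(u),h_{v'}(u))$ and payload $E_e(u)$.  Its codeword is the shuffled
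encoding of these $L$ symbols.  The tracer is Algorithm~\ref{algo:toplevel}.
\end{definition}

\begin{algorithm}
\caption{Tracing in the Toplevel system.}
\label{algo:toplevel}
\begin{algorithmic}
\STATE{Input: the key and the forgery $y$}
\STATE{Undo the permutation and compute the list of every edge}
\FOR{each edge $e$}
  \STATE{Empty the list unless its names form a matching between $[B]$ and
    $[B]$ of size at most $c$}
  \STATE{Extend the matching to a permutation $\pi_e$ of $[B]$, uniformly at
    random}
\ENDFOR
\STATE{Find a labeling $\Lambda$ of the unique game $(\pi_e)$ by
  Lemma~\ref{lem:ug}}
\FOR{each edge $e=(v,v')$}
  \STATE{Let $\widehat E_e$ be the payload listed with the name
    $(\Lambda(v),\Lambda(v'))$, or $0^w$ if that name is not listed}
\ENDFOR
\RETURN{the result of decoding $(\widehat E_e)_e$ by Lemma~\ref{lem:ecc}}
\end{algorithmic}
\end{algorithm}

\begin{thm}[Toplevel]
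\label{thm:toplevel}
If $L$ exceeds a constant depending on $\eta$, the Toplevel system has error
$B^{-\Omega_\eta(L)}$ against $c$ pirates.
\end{thm}

\begin{proof}
Fix a coalition $S$ and a strategy.  We first exclude three unlikely events.

\paragraph{Collisions.}
Call a vertex $v$ {\em ambiguous} if $h_v$ is not injective on $S$.  These
events are independent, and each has probability at most $c^2/B\le B^{-1/3}$.
So at most $\delta V$ vertices are ambiguous, except with probability
$2^VB^{-\delta V/3}\le B^{-\delta V/6}$.  Call an edge {\em clean} if neither
end is ambiguous.  All but $2\delta L$ edges are then clean.

\paragraph{Failure of the Weak system.}
Condition on the hash functions.  Condition also on the random choices of the
blocks that are not clean, and on the positions to which their columns are
sent.  What remains is the $L'$-fold shuffle of the $L'\ge L/2$ clean blocks.
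In each of these blocks the pirates have distinct names, and their strategy
induces a strategy on the remaining positions.  So (W1)--(W3) hold on the
clean edges, except with probability $f(L')\le B^{-\Omega_\eta(L)}$.

\paragraph{Accidental solutions.}
Fix the lists.  A pair that is not listed at $e$ belongs to $\pi_e$ with
probability at most $1/(B-c)\le2/B$, independently for different edges.  Since
$V=2L/d\le\delta L/2$, the probability that some labeling satisfies more than
$\delta L$ edges through unlisted pairs is at most
\[B^V\,2^L(2/B)^{\delta L}\le4^LB^{-\delta L/2}\le B^{-\delta L/4}.\]

\paragraph{Decoding.}
The rest of the argument is deterministic.  If a clean edge lists only
pirates' names, these form a matching of size at most $c$, so the list is
kept.  Let $u^*$ be the pirate given by (W3).  By (W1) and (W3), the labeling
$v\mapsto h_v(u^*)$ satisfies all but $4\delta L$ edges.  Hence $\Lambda$
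satisfies all but $\delta'L$ edges.

Call an edge $(v,v')$ {\em sound} if it is clean, it lists only pirates'
names, and it lists $(\Lambda(v),\Lambda(v'))$.  All but $\delta''L$ edges are
sound, where $\delta''=\delta'+4\delta$.  For each pirate $u$, form a class
from the unambiguous vertices $v$ with $\Lambda(v)=h_v(u)$.  These classes are
disjoint.  Put every other vertex in a class by itself.  Each sound edge lies
inside the class of a pirate.

Let the classes have sizes $x_1V\ge x_2V\ge\cdots$.  By expansion, the number
of edges between classes is at least
\[\frac12\sum_j\frac d2\,x_j(1-x_j)V\ge\frac L2(1-x_1).\]
So $x_1\ge1-2\delta''$.  The largest class has more than one vertex, and thus
belongs to a pirate $u$, who need not be $u^*$.  At most
$2\delta''Vd=4\delta''L$ edges fail to lie inside this class.

On every sound edge inside the class, the tracer reads the payload listed with
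the name of $u$.  By (W2), that payload is $E_e(u)$ with at most $\delta L$
exceptions.  Altogether, $\widehat E_e\ne E_e(u)$ on at most
\[(5\delta''+\delta)L=(5\delta'+21\delta)L\le\zeta L\]
edges.  This is at most $\zeta wL$ bit errors, so the decoder returns $u$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Use the smallest graph in the family for which Definition~\ref{def:toplevel}
applies and Theorem~\ref{thm:toplevel} gives error at most $\epsilon$.
Consecutive sizes in the family eventually have ratio at most $1+\gamma$, so
\[L\le\frac{(1+\gamma)\log_2N}{(1-\gamma)w}
  +O_\eta\!\left(1+\frac{\ln(1/\epsilon)}{\ln B}\right).\]
Multiply by $r$, and use~(\ref{eq:weak}) and $\ln B=O_\eta(\ln c)$.  This gives
\[m\le\frac{1+\gamma}{(1-\gamma)(1-11\gamma)}\cdot\frac{\ln N}{C_c}
  +O_\eta\!\left(c^2\ln\frac c\epsilon\right),\]
which is the first bound.  Using $w=\Omega_\eta(r/c^2)$ and $c\le N$ instead
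gives $m=O_\eta(c^2\ln(N/\epsilon))$.

The key consists of $L$ block codes, $V$ linear maps, and one permutation.
The unique game has $L$ edges and $B=O_\eta(c^3)$ labels.  So every step of
key generation, encoding, and tracing takes time
$O_\eta(1)\cdot(c\ln(N/\epsilon))^{O(1)}$.\hspace*{\fill}\rule{1ex}{1.4ex}

\section{Open Problems}
\label{sec:open}

\paragraph{Gap to capacity.}
Our constants grow very quickly as $\eta$ shrinks, mainly because of the
exhaustive search in Lemma~\ref{lem:weak}.  Can the time and the additive term
in the length both be polynomial in $1/\eta$?

\paragraph{Nearly linear time.}
Lemma~\ref{lem:ug} uses semidefinite programming, and our searches cost a
large power of $c$.  We do not know whether codes of optimal length can be
traced in time $m\log^{O(1)}m$ uniformly in $c$.

\paragraph{Oversized coalitions.}
The code of~\cite{Tar08} protects innocent users even when there are more than
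$c$ pirates, using a key that stores an independent codeword for every user.
Our key is short, and we prove nothing about larger coalitions.  The tradeoff
between key size and this kind of protection remains to be determined.

\paragraph{Other attack models.}
We have treated binary codes under the marking condition.  The Toplevel system
needs only Definition~\ref{def:weak}, but Lemma~\ref{lem:bias} is specific to
this model.  Analogues for larger alphabets, or for pirates who can also erase
some positions, would be of interest.

\end{document}
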